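\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{defi}{Definition}[section]
\newtheorem{pro}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{rem}[defi]{Remark}

\begin{document}
\title{The maximal rank of rectangular tensors\\ with three slices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the maximal rank of complex tensors of format $m\times n\times 3$, for all $m$ and $n$, up to an additive error of at most two. For $m\le n\le 2m$ it lies between $m+\lfloor 3n/4\rfloor$ and $m+\lceil 3(n+1)/4\rceil$. The classical upper bound is $m+n-1$. For $n\ge 2m$ we obtain the exact value.
\end{abstract}
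{\small Keywords: maximal tensor rank, nets of matrices, Kronecker pencils, incidence varieties.}

\section{Introduction}

The rank of a tensor with two slices (computed by Ja'Ja' \cite{J} from Kronecker's normal form) is completely understood, and so is its maximum in every format. The maximal rank of tensors with more slices (studied by Atkinson, Stephens and Lloyd \cite{AS,AL}; see \cite{BFZ} for a survey) is much less well known. In this article we study the first such case, the maximal rank $r(m,n)$ of three complex matrices of size $n\times m$.

\smallskip

The best general estimate we know in the literature is $r(m,n)\le m+n-1$. Atkinson and Stephens stated it for $n=m$ and $n=m+1$, and Sumi, Miyazaki and Sakata proved it in all formats \cite{SMS}. For large cubic formats, Buczy\'nski and Micha\l ek \cite{BM} recently showed that maximal and generic ranks are asymptotically equal. This fails with three slices. For $m=n$ the generic rank is about $3n/2$ \cite{S}, while a construction of Alexeev, Forbes and Tsimerman \cite{AFT} gives rank about $7n/4$.

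\smallskip

Section \ref{reminders} collects the facts on pencils that we need and attaches a few integers to a net of matrices.

\smallskip

Each term of a decomposition defines a point of a projective plane. We first build decompositions whose points lie on two lines (section \ref{first}). The idea of splitting a tensor into diagonalizable pencils comes from \cite{AS}. Here we also make the pencils vanish on prescribed rows and columns.

\smallskip

We then build decompositions whose points lie on a conic and a line (section \ref{second}). The conic carries a net of the form $(A,TA,T^2A)$. We choose $T$ so that this net agrees with the given one on a quarter of the rows. One of the obstructions to this choice is Strassen's commutator \cite{S}.

\smallskip

The second construction requires that no matrix of the net have small rank. We show (section \ref{small}) that when this requirement fails, the first construction gives the same bound.

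\smallskip

In section \ref{final} we adapt the example of \cite{AFT} to rectangular formats and conclude (Theorem \ref{main}):

\smallskip

{\it Let $m\le n\le 3m$.\\
1) If $n\le 2m$, then $m+\lfloor 3n/4\rfloor\le r(m,n)\le m+\lceil 3(n+1)/4\rceil$.\\
2) If $n\ge 2m$, then $r(m,n)=\lfloor (3m+n)/2\rfloor$.}

\section{Reminders}\label{reminders}

Let $V,E,W$ be complex vector spaces of dimensions $3,m,n$.

\begin{defi}
A net $M$ is a linear map $V\to\Hom(E,W)$. Its rank $R(M)$ is the least number of rank one matrices whose span contains the image of $M$. The maximum of $R(M)$ is denoted by $r(m,n)$.
\end{defi}

We use the same letter for an element of $V$ and for its matrix. For $X\subset E$ we write $VX$ for the sum of the spaces $\ell X$, $\ell\in V$. Nonzero elements of $E$ are called \emph{columns}, and nonzero elements of $W^*$ are called \emph{rows}. A row or column is \emph{simple} if it is killed by a plane of $V$. Deleting a simple row or column lowers the rank by at most one.

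\smallskip

Let $N=(N_t)_{t\in\PP^1}$ be a pencil of maps $X\to U$. A \emph{chain} at $t$ is a pair $(x_0,x_1)$ such that
$$x_0\ne0,\qquad N_tx_0=0,\qquad N_tx_1=N_{t'}x_0$$
for some $t'\ne t$. Let $\delta_t$ be the dimension of the space formed by these $x_0$ and $0$. Put
$$\delta(N)=\max_t\delta_t,\qquad \rho(N)=\max_t\dim\ker N_t\ \ge\ \delta(N).$$
We call $N$ \emph{semisimple} if it has no chain.

\begin{lem}\label{pencil}
1) If $N$ is semisimple, its tensor rank is at most $\dim U$.\\
2) Suppose that no nonzero vector is killed by all the $N_t$. Then
$$\dim\textstyle\sum_tN_tX\le2\dim X-2\delta(N).$$
There is a subspace $X^\circ\subset X$ of dimension at least $\rho(N)+\delta(N)$ such that $N_tX^\circ=\sum_{t'}N_{t'}X^\circ$ for general $t$. Moreover $\dim\ker N_t\le\delta(N)$ for general $t$.\\
3) The restriction of $N$ to a general subspace of codimension at least $\delta(N)$ is semisimple.
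\end{lem}

\begin{proof}
By Kronecker's theorem (\cite{G}, ch.\ XII), $N$ is a direct sum of Jordan blocks, of everywhere surjective blocks $\C^{i+1}\to\C^i$, and of everywhere injective blocks $\C^i\to\C^{i+1}$. The number $\dim\ker N_t$ counts the surjective blocks and the Jordan blocks at $t$. The number $\delta_t$ counts the same blocks, except the Jordan blocks of size one.

An injective block is the multiplication of binary forms by linear forms. Evaluation at $i+1$ points shows that its rank is at most $i+1$, which gives 1). In 2) the surjective blocks have $i\ge1$. Take for $X^\circ$ the sum of the sources of the surjective and Jordan blocks. The assertions follow block by block.

For 3), let $\mathcal C$ be the cokernel of $U^*\otimes\cO(-1)\to X^*\otimes\cO$ on $\PP^1$. Then $\delta_t$ is the rank of $\mathcal C$ plus the number of its cyclic torsion summands of length at least two at $t$. Restricting to a general hyperplane divides $\mathcal C$ by a general section from the generating space $X^*$. If $\mathcal C$ has positive rank, the rank drops by one, and the torsion acquires at most some new reduced points. If $\mathcal C$ is torsion, a longest cyclic summand disappears at each point. In both cases $\delta(N)$ drops by one, if it was positive.
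\end{proof}

We shall recognize semisimple pencils in the following way. Let $Y\subset U^*$ be a subspace on which the transposed pencil is semisimple. The map $X\otimes\cO\to Y^*\otimes\cO(1)$ is then surjective outside a finite set $\Sigma\subset\PP^1$. Its kernel is a subbundle $\cE$ of corank $\dim Y$, which we call the \emph{kernel bundle} of $Y$. Let $Z\subset\PP(\cE)$ be the scheme of pairs $(t,[x])$ with $x\in\cE_t$ and $N_tx=0$.

\begin{lem}\label{test}
There is no chain at $t$ if $Z$ has no point over $t$. The same holds if $t\notin\Sigma$ and the points of $Z$ over $t$ are isolated and reduced.
\end{lem}

\begin{proof}
A chain gives a vector $x_0+\tau x_1$ killed by $N$ modulo $\tau^2$, for a suitable local coordinate $\tau$. The local Smith form of the map to $Y^*\otimes\cO(1)$ has diagonal entries $1$ or $\tau$. Hence $x_0\in\cE_t$ and $(t,[x_0])\in Z$. If $t\notin\Sigma$, then $x_0+\tau x_1$ lies in $\cE$ modulo $\tau^2$. It then defines a nonzero tangent vector to $Z$.
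\end{proof}

\begin{lem}\label{general}
Let $F$ and $H$ be vector spaces, with $\dim F=r$. Consider a family of bilinear maps $F\times H\to U_z$, where $U$ is a vector bundle over a variety of dimension $d$. Suppose that for every $z$ and every subspace $F'\subset F$ of dimension $i\ge1$, the image of $F'\otimes H$ has dimension at least $ih+i(r-i)+d$. Then, for a general subspace $Y\subset H$ of dimension $h$, all the maps $F\otimes Y\to U_z$ are injective.
\end{lem}

\begin{proof}
The tensors of rank $i$ in the kernels, taken up to scalars, form a family of dimension less than $i(\dim H-h)$. Each of them lies in $F\otimes Y$ only for $Y$ in a locus of codimension at least $i(\dim H-h)$.
\end{proof}

If $Y\subset W^*$ is killed by $\ell\ne0$, then $V/\C\ell$ gives a pencil $Y\to E^*$. We call $Y$ semisimple when this pencil is semisimple.

\begin{defi}
A net is pruned if it has no simple column and no row killed by all of $V$. For a pruned net and a general $A\in V$, put
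$$a=\dim AE,\qquad p=m-a,\qquad q=n-a,\qquad E_0=\{v\in E:\ Vv\subset AE\}.$$
Let $e$ and $\rho$ be the numbers $\delta(N)$ and $\rho(N)$ of the pencil $N$ on $(AE)^\perp$.
\end{defi}

These integers are constant on a dense open subset of $V$. Since $A$ has maximal rank, we have $V\ker A\subset AE$. Lemma \ref{pencil} gives
\begin{equation}\label{inv}
e\le\rho,\qquad \rho+e\le q,\qquad \operatorname{codim}E_0\le2(q-e).
\end{equation}

\begin{lem}\label{delete}
Let $M$ be pruned, let $e\le i\le\rho$, and let $\Omega\subset W$ be a general subspace of dimension $i$. Let $\bar M$ be the induced net $E\to W/\Omega$. Then $R(M)\le R(\bar M)+i$.

For $\bar M$, the space $\ker A$ is unchanged and contains no simple column, and $(AE)^\perp$ is semisimple of dimension $q-i$. Only finitely many planes of $V$ kill a column of $\bar M$, and a general plane kills no row of $\bar M$.
\end{lem}

\begin{proof}
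There are $\rho$ independent simple rows. So $\Omega^\perp$ has a complement spanned by simple rows, and the inequality follows. The space $AE$ contains $V\ker A$ and injects into $W/\Omega$, which gives the assertion on $\ker A$. The space $(AE)^\perp\cap\Omega^\perp$ is semisimple by Lemma \ref{pencil}.

The planes that kill a column form a closed subset of $\PP(V^*)$. It misses the line of planes containing $A$, so it is finite. By semisimplicity, a general point of that line kills no row.
\end{proof}

\section{Basic construction I: two lines}\label{first}

Let $M$ be any net and let $A,B,C$ be any basis of $V$. Consider subspaces
$$X_A\subset\ker A,\qquad X_B\subset\ker B,\qquad Y_A\subset(AE)^\perp,\qquad Y_B\subset(BE)^\perp.$$

\begin{pro}\label{twolines}
Suppose that:\\
1) $Y_ACX_B=0$ and $Y_BCX_A=0$;\\
2) $X_A$ and $X_B$ contain no simple column;\\
3) $Y_A$ and $Y_B$ are semisimple, and no row is killed by both $A$ and $B$;\\
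4) $\dim Y_A-\dim X_A=\dim Y_B-\dim X_B=n-m$.\\
Then $R(M)\le2n-\dim Y_A-\dim Y_B$.
\end{pro}

\begin{proof}
By 2) and 3), the sums $X_A+X_B$ and $Y_A+Y_B$ are direct. Put $J=(Y_A+Y_B)^\perp$. We write $C=C_1+C_2$, where $C_1$ kills $X_A$ and $Y_A$, and $C_2$ kills $X_B$ and $Y_B$. By 1) this is possible, and $C_1$ ranges over an affine space with direction $\Hom(E/(X_A+X_B),J)$. The net is the sum of the pencils $(A,C_1)$ and $(B,C_2)$. By symmetry and Lemma \ref{pencil}, it suffices to show that
$$C_1+tA:\ E/X_A\longrightarrow Y_A^\perp$$
is semisimple for general $C_1$.

We have $\ker A\cap(X_A+X_B)=X_A$ and $J+AE=Y_A^\perp$. So $C_1$ induces a general map $\ker A/X_A\to Y_A^\perp/AE$. By 4) this map is bijective, and there is no chain at $t=\infty$.

For finite $t$, let $\cE\subset(E/X_A)\otimes\cO$ be the kernel bundle of $Y_B$. Consider the triples $(C_1,t,[x])$ with $x\in\cE_t$ and $(C_1+tA)x=0$. The vector $x$ is not represented by an element of $X_B$, since that element would be simple. For any other $x\in\cE_t$, the vector $(C_1+tA)x$ ranges over all of $J$ as $C_1$ varies. Since $\dim\PP(\cE)=\dim J$, the triples form a smooth variety with the same dimension as the space of the $C_1$.

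By generic smoothness, its general fibre is finite and reduced. By a dimension count, this fibre has no point over a given finite set of values of $t$. Lemma \ref{test} applies.
\end{proof}

\begin{pro}\label{easy}
A pruned net satisfies $R(M)\le m+n-\max(q-e,\ p+\rho)$.
\end{pro}

\begin{proof}
Take a general basis $A,B,C$ and put $\pi=\min(p,\ q-\rho-e)$. Lemma \ref{pencil} gives a subspace $X^\circ\subset(AE)^\perp$ of dimension at least $\rho+e$ with $X^\circ C\subset X^\circ B$. So the pairing defined by $C$ on $(AE)^\perp\times\ker B$ has rank at most $\pi$. The same holds with $A$ and $B$ exchanged.

Apply Lemma \ref{delete} with $i=e$, to both $A$ and $B$. The rows of $M$ killed by $A$ and $B$ span a space of dimension at most $e$, so none remains in $\bar M$. For $\bar M$, take $X_A=\ker A$ and $Y_A=(AE)^\perp$. Take $X_B$ and $Y_B$ of codimension $\pi$ in $\ker B$ and $(BE)^\perp$, subject to condition 1). Proposition \ref{twolines} gives $R(M)\le e+2a+\pi$, which is the stated bound.
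\end{proof}

\section{Basic construction II: a conic and a line}\label{second}

In this section and the next, $M$ is pruned and $j$ is an integer such that
\begin{equation}\label{range}
4j+3\le n,\qquad j>\max(q-e,\ p+\rho).
\end{equation}
Put $\bar q=q-e$ and
$$k=j-\bar q,\qquad h=j-p,\qquad \sigma=n+q-2e-4j,\qquad b=2k+2p+h+3.$$
Thus $k\ge1$, $h>\rho\ge e$ and $\sigma\ge3+q-2e\ge3$. From (\ref{inv}) and the definitions we get
\begin{equation}\label{num}
\begin{gathered}
a=2k+2h+2p+\sigma,\qquad \bar q<h+\sigma,\qquad p<k+\sigma,\\
\dim E_0\ge4k+p+\sigma.
\end{gathered}
\end{equation}

\begin{pro}\label{conic}
Suppose that, for general $A$, every nonzero $\ell\in V$ satisfies
\begin{equation}\label{hyp}
\dim\ell E_0\ge2k+2,\qquad \dim(\ell E+V\ker A)\ge b_0:=\min(b,\ 2j+2p+4).
\end{equation}
Then $R(M)\le m+n-j$.
\end{pro}

\begin{rem}\upshape
We shall delete $e$ simple rows and subtract a net $(A,TA,T^2A)$ of rank at most $a$. What remains will be a semisimple square pencil of size $n-e-h$. The total is $e+a+(n-e-h)=m+n-j$.
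\end{rem}

\begin{proof}
\textbf{Step 1: the basis.}
Apply Lemma \ref{delete} with $i=e$, keeping the subspace $E_0$ of the original net. The first inequality of (\ref{hyp}) persists, because $VE_0\subset AE$. The second also persists. Indeed, if $e\ge1$ then $h\ge2$ and $n-e\ge a\ge b+2$. Meeting a given $b_0$-dimensional space thus imposes at least three conditions on $\Omega$, whereas $[\ell]$ depends on two parameters.

From now on we work with $\bar M$, and we put $I=AE$. Modulo $\ell E$, the space $V\ker A$ has dimension at most $p$. Since $b_0\ge b-k$, we obtain
\begin{equation}\label{rk}
\dim\ell E\ge b-k-p=j+k+3\qquad(\ell\ne0).
\end{equation}

We take $\Omega$ and the basis $A,B,C$ jointly general. The planes
$$\Pi_s=\langle C-sA,\ B-sC\rangle\quad(s\in\C),\qquad \Pi_\infty=\langle A,C\rangle$$
form a conic in $\PP(V^*)$. Define $\Phi(v,u)=(Au-Cv,\ Cu-Bv)$ on $E\oplus E$. The following properties hold.
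\begin{itemize}
\item[(G1)] $\Phi$ has rank at least $2a$, so $\dim\ker\Phi\le2p$.
\item[(G2)] Each $\Pi_s$ contains a matrix of rank $a$ and kills no column.
\item[(G3)] If $C-sA$ has rank less than $a$, then $\Pi_s$ kills no row.
\end{itemize}
For (G1), specialize to $B=A$ and $C=0$. For (G2), the conic only has to avoid finitely many points. In (G3), finitely many $s$ are concerned, and they do not depend on $B$. The plane $\langle A,C\rangle$ kills no row, so the same is true of a general plane containing $C-sA$.

\medskip
\textbf{Step 2: the columns.}
Choose $k$ general pairs $(v_i,u_i)$ with $v_i\in E_0$ and $Au_i=Cv_i$. The $v_i$ span a general $k$-dimensional subspace $K$ of $E_0$. We have $\dim AE_0\ge4k$. So (\ref{hyp}) and Lemma \ref{general} show that $V\otimes K\to I$ is injective. Put $K'=AK\oplus CK$.

We also have
\begin{equation}\label{avoid}
v\notin K\ \text{ and }\ u-sv\notin K\qquad\text{for all }0\ne(v,u)\in\ker\Phi,\ s\in\C.
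\end{equation}
Indeed, these vectors are nonzero by (G2). They form a subset of $\PP(E)$ of dimension at most $2p$, and $2p+k<\dim E_0$ by (\ref{num}).

Choose $u_i'$ with $Au_i'=Bv_i$. Let $L$ be the span of $V\ker A$ and of the vectors
$$\psi_i=Cu_i-Bv_i,\qquad Cu_i'-Bu_i\qquad(1\le i\le k).$$
Then $\dim L\le2k+2p$.

We claim that $\dim(\ell E+L)\ge b$ for all $\ell\ne0$. This is clear if $b_0=b$. Otherwise $j+p\le2k-2$, so that $b\le4k+1$. The $\psi_i$ are general vectors of a space whose dimension, by (G1), is at least
$$(\dim E_0+p)-2p\ \ge\ 4k+3\ \ge\ b+2.$$
The space $\ell E+V\ker A$ has dimension at least $b-k$. So, for fixed $\ell$, failure of the claim imposes at least three conditions on the $\psi_i$. This proves the claim.

Put $H=L^\perp$. Then
\begin{equation}\label{H}
\dim H\ge2h+\sigma+\bar q,\qquad \dim H\ell\ge h+3\quad(\ell\ne0),
\end{equation}
and $\dim H\ell\ge2h+\sigma$ when $\ell$ has rank $a$.

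\medskip
\textbf{Step 3: the rows and the operator $T$.}
An element $\eta\in H$ vanishes on $V\ker A$. So it defines forms $\eta_0,\eta_1,\eta_2$ on $I$ by
$$\eta_0A=\eta A,\qquad \eta_1A=\eta C,\qquad \eta_2A=\eta B.$$
Let $Y\subset H$ be a general subspace of dimension $h$. By (\ref{H}), (G2) and Lemma \ref{general}, the map $\Pi_s\otimes Y\to E^*$ is injective for every $s\in\PP^1$.

Let $\cT_Y$ be the set of $T\in\operatorname{End}(I)$ such that
$$TAv=Cv,\quad TCv=Bv\quad(v\in K),\qquad \eta_0T=\eta_1,\quad\eta_1T=\eta_2\quad(\eta\in Y).$$
The conditions on $K'$ and on the rows are compatible because $Y$ vanishes on $L$. Hence $\cT_Y$ is an affine space with direction $\Hom(I/K',J)$. Here $J$ is the common kernel of the $\eta_0$ and $\eta_1$, and $\dim J=a-2h$. The pairs $(Y,T)$ form an irreducible variety, and we take a general one.

We shall use the following rule. For $x\notin K'$, the equation $Tx=x'$ is solvable in $\cT_Y$ if and only if
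\begin{equation}\label{rule}
\eta_0x'=\eta_1x,\qquad\eta_1x'=\eta_2x\qquad(\eta\in Y).
\end{equation}
It then imposes $a-2h$ affine conditions on $T$. Two vectors $x$ that are independent modulo $K'$ impose independent conditions.

The operator $T$ has no eigenvector in $K'$, since $V\otimes K\to I$ is injective. For $x'=sx$, the equations (\ref{rule}) define a vector bundle of rank $a-2h$ over the $s$-line. So the triples $(T,s,[x])$ with $Tx=sx$ form a smooth variety of dimension $\dim\cT_Y$. By generic smoothness, $T$ has distinct eigenvalues. The net $(A,TA,T^2A)$ therefore has rank at most $a$.

Subtracting this net from $(A,C,B)$ leaves the pencil
$$N_t=(B-T^2A)+t(C-TA):\ E/K\longrightarrow Y^\perp .$$
Both spaces have dimension $n-e-h$. It remains to prove that $N$ is semisimple.

On the rows $I^\perp$, the pencil $N$ coincides with $B+tC$, which is semisimple there. Let $\cE\subset E\otimes\cO$ be the kernel bundle of these rows. It has rank $m-\bar q$, it contains $K$, and it does not depend on $(Y,T)$. We study the scheme $Z\subset\PP(\cE/K)$ of Lemma \ref{test}.

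\medskip
\textbf{Step 4: special points of $Z$.}
We show that every point $(t,[v])$ of $Z$ has $t\ne\infty$, and that $Av$ and $TAv$ are independent modulo $K'$. In each case below, the possible data depend on fewer parameters than the number of conditions they impose on $(Y,T)$. Recall that $a-h=m-j$ and $a-2h=2k+2p+\sigma$.

\smallskip
\emph{Case 1: $Av\in K'$.}
After changing $v$ by an element of $K$, we have $Av=Cw$ with $w\in K$. Then $TAv=Bw$.

If $t=\infty$, we get $Cv=Bw$. So $\Phi(w,v)=0$, which contradicts (\ref{avoid}). If $t$ is finite and $w=0$, then $v$ is a simple column in $\ker A$, which is impossible.

In the remaining case $Bw\notin K'$ and $T(Bw)=(B+tC)v-tBw$. This is $a-2h$ conditions on $T$. The data $(t,[v,w])$ depend on only $k+p$ parameters.

\smallskip
\emph{Case 2: $Av\notin K'$ and $t=\infty$.}
The equation $TAv=Cv$ imposes $a-2h$ conditions on $T$. Choose $u$ with $Au=Cv$. By (\ref{rule}), $Y$ vanishes on $Cu-Bv$.

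If $Cu-Bv\notin L$, this gives $h$ further conditions, for a total of $a-h$. But $\PP(\cE_\infty/K)$ has dimension $a-h-1$.

The pairs $(v,u)$ with $Au=Cv$ and $Cu-Bv\in L$ form a space of dimension at most $2k+4p$, by (G1). Those with $v\in K$ form a subspace of dimension $k+p$. So the corresponding points $[v]$ depend on at most $k+3p-1<a-2h$ parameters.

\smallskip
\emph{Case 3: $Av\notin K'$, $t$ is finite, and $(T-s)Av\in K'$ for some $s\in\C$.}
After changing $v$ by an element of $K$, we have $TAv=Au$, where $u=sv+w$ and $w\in K$. This is $a-2h$ conditions on $T$. The equation $N_tv=0$ becomes
\begin{equation}\label{case3}
\bigl(B+tC-(s^2+st)A\bigr)v=\bigl(C+(s+t)A\bigr)w.
\end{equation}
By (\ref{rk}), its solutions $(s,t,[v,w])$ depend on at most $m-j-2<a-h$ parameters. By (\ref{rule}), $Y$ vanishes on $g=Au-Cv$. If $g\notin L$, this gives $h$ further conditions, which is enough.

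Suppose now that $g\in L$. Equation (\ref{case3}) says that $Cu-Bv=-(s+t)g$. So $g=0$ implies $\Phi(v,u)=0$, and then $(v,w)=0$ by (\ref{avoid}). For fixed $s$ and $t$, the map $(v,w)\mapsto g$ is therefore injective on solutions. These data depend on at most $\dim L+1<a-2h$ parameters.

\medskip
\textbf{Step 5: the other points of $Z$.}
Write $TAv=Au$, with $u\in E/\ker A$. The equation $N_tv=0$ becomes $TAu=(B+tC)v-tAu$. The conditions (\ref{rule}) for these two equations reduce to the vanishing, for all $\eta\in Y$, of
\begin{align*}
f_1(\eta)&=\eta(Au-Cv),\\
f_2(\eta)&=\eta(Cu-Bv),\\
f_3(\eta)&=\eta(B+tC)u-\eta_1(B+tC)v.
\end{align*}
The fourth condition is a combination of $f_1$ and $f_2$. The $f_i(\eta)$ are linear forms on $\cE_t\oplus E/\ker A$. We check the hypotheses of Lemma \ref{general} for the space $F$ with basis $f_1,f_2,f_3$, with $d=1$.

\emph{Lines of $F$.} A nonzero element of $F$ restricts on $v=0$ to $\eta\ell u$, with $\ell\ne0$. By (\ref{H}), its rank on $H$ is at least $h+3$.

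\emph{Planes of $F$.} A plane contains $f_1$ or some $f_2-sf_1$. The kernel of $f_2-sf_1$ consists of the $\eta$ such that $\eta(C-sA)=0$ and $\eta(B-sC)\in\cE_t^\perp$. It has dimension at most $\bar q$. This is clear if $C-sA$ has rank $a$. Otherwise it follows from (G3), because $\dim\cE_t^\perp=\bar q$. The kernel of $f_1$ lies in $I^\perp$, so it satisfies the same bound. By (\ref{H}), the image has dimension at least $2h+\sigma\ge2h+3$.

\emph{The whole of $F$.} The forms $f_1(\eta)$ and $f_2(\eta)$ are the coordinates of $\Phi$, restricted to $\cE_t\oplus E$ and taken modulo $L\oplus L$. By (G1) and (\ref{num}), they span a space of dimension at least
$$2a-\bar q-2\dim L\ \ge\ 4h+2\sigma-\bar q\ \ge\ 3h+1.$$

For general $Y$ we thus have $3h$ independent equations for every finite $t$. Consider the triples $(T,t,v)$ with $v\in\cE_t$, $N_tv=0$, and $Av,TAv$ independent modulo $K'$. They form an affine bundle over an open subset of a vector bundle on the $t$-line. This variety is smooth, of dimension
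$$\dim\cT_Y+1+(m-\bar q)+a-3h-2(a-2h)=\dim\cT_Y+k+1.$$
So its fibre over a general $T$ is smooth of dimension $k+1$, or empty. Taking $v$ modulo $K$ and scalars, we see that $Z$ is finite and reduced. The same count with $t$ fixed shows that $Z$ has no point over the finite set $\Sigma$. By Lemma \ref{test}, $N$ is semisimple. Lemma \ref{pencil} now gives $R(M)\le e+a+(n-e-h)=m+n-j$.
\end{proof}

\section{Matrices of small rank}\label{small}

We keep the notation of the previous section. The hypothesis (\ref{hyp}) can now be removed.

\begin{pro}\label{pruned}
If $M$ is pruned and $j$ satisfies (\ref{range}), then $R(M)\le m+n-j$.
\end{pro}

The proof uses the first construction once more.

\begin{lem}\label{low}
Let $A$ be general and let $\ell\notin\C A$ satisfy $\dim(\ell E+V\ker A)\le n-2h$. Suppose that $\dim\ker\ell\ge j$ or that $\dim(\ker\ell\cap E_0)\ge j-q+\rho$. Then $R(M)\le m+n-j$.
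\end{lem}

\begin{proof}
Complete $A$ and $B=\ell$ to a basis $A,B,C$. In the first case, fix a subspace $X\subset\ker\ell$ of dimension $j$. In the second, fix $X\subset\ker\ell\cap E_0$ of dimension $j-q+\rho$. Apply Lemma \ref{delete} with $i=\rho$. The rows killed by $A$ and $B$ span a space of dimension at most $\rho$, so none remains in $\bar M$.

For $\bar M$, take $X_A=\ker A$ and $Y_A=(AE)^\perp$, so that $\dim Y_A=q-\rho$. In both cases $X$ contains a subspace $X_B$ of dimension $j-q+\rho$ with $Y_ACX_B=0$. The union of the spaces $\PP(\ell'X)$, for $\ell'\notin\C\ell$, has dimension at most $j$. It misses $\PP(\Omega)$ because $j+\rho<n$. Hence $X_B$ contains no simple column of $\bar M$.

The space $Q=(\ell E+V\ker A)^\perp\subset W^*$ has dimension at least $2h>h+\rho$. Let $Y_B$ be a general $h$-dimensional subspace of $Q\cap\Omega^\perp$. Since $\Omega$ is general, $Y_B$ is a general subspace of $Q$. Its codimension is at least $\frac12\dim Q$, so it is semisimple by Lemma \ref{pencil}, 2) and 3). It also satisfies $Y_BCX_A=0$.

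Proposition \ref{twolines} applies to $\bar M$, and gives
$$R(M)\le\rho+2(n-\rho)-(q-\rho)-h=m+n-j.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{pruned}]
We may assume that Lemma \ref{low} never applies. Let us check (\ref{hyp}). For $\ell\in\C A$ it follows from (\ref{num}). For any other $\ell$ there are two possibilities.

Suppose first that $\dim(\ell E+V\ker A)\ge n-2h+1$. This number is at least $2j+2p+4$. So $\dim\ell E\ge2j+p+4$, and by (\ref{inv})
$$\dim\ell E_0\ge2j+p+4-2\bar q\ge2k+2.$$

Suppose next that $\dim\ker\ell<j$ and $\dim(\ker\ell\cap E_0)<j-q+\rho$. Then $\dim\ell E>a-h\ge b$. By (\ref{inv}), we have $j-q+\rho=k+\rho-e\le k+\sigma$. So (\ref{num}) gives $\dim\ell E_0\ge3k+1\ge2k+2$.

Proposition \ref{conic} concludes the proof.
\end{proof}

\section{The maximal rank theorem}\label{final}

For the lower bound we use two known results. The first is due to Ja'Ja' \cite{J}: for $u\le w\le2u$, the maximal rank of a complex pencil $\C^u\to\C^w$ is $u+\lfloor w/2\rfloor$. The second is the substitution lemma (see \cite{AFT}). Given $i$ linearly independent parallel slices of a tensor, one can add combinations of them to the other slices, and then delete them, so that the rank drops by at least $i$.

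\begin{pro}\label{lower}
Let $u\le m\le n=u+w$, with $u\le w\le2u$. Then $r(m,n)\ge m+u+\lfloor w/2\rfloor$.
\end{pro}

\begin{rem}\upshape
For $m=n=2u$, the example and its proof are those of \cite{AFT}.
\end{rem}

\begin{proof}
Write $E=E_1\oplus E_2$ and $W=W_1\oplus W_2$, with $\dim E_1=\dim W_1=u$. Let $A$ be the sum of an isomorphism $E_1\to W_1$ and an injection $E_2\to W_2$. Let $(B,C)$ be a pencil $E_1\to W_2$ of maximal rank, extended by zero on $E_2$.

Apply the substitution lemma to the $u$ rows of $W_1^*$, and then to the $m-u$ columns of $E_2$. These operations modify only $A$. The rank drops by at least $m$, and the remaining net still contains the pencil $(B,C)$.
\end{proof}

\begin{thm}\label{main}
Let $1\le m\le n$.\\
1) If $n\le2m$, then
$$m+\left\lfloor\frac{3n}4\right\rfloor\ \le\ r(m,n)\ \le\ m+\left\lceil\frac{3(n+1)}4\right\rceil.$$
2) If $n\ge2m$, then $r(m,n)=\min\bigl(\lfloor(3m+n)/2\rfloor,\ 3m\bigr)$.
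\end{thm}

\begin{rem}\upshape
The two bounds in 1) differ by one if $n\equiv0,3\pmod4$, and by two otherwise. Our argument does not close this gap. We know of no net whose rank exceeds the lower bound.
\end{rem}

\begin{proof}
We show by induction on $m+n$ that every net, of any format, satisfies
$$R(M)\le m+\left\lceil\frac{3(n+1)}4\right\rceil\qquad\text{and}\qquad R(M)\le\frac{3m+n}2 .$$
The case $m=0$ is trivial. Both bounds are nondecreasing in $n$, and both grow by at least one when $m$ does. So we may delete a row killed by $V$, or a simple column. We may thus assume that $M$ is pruned.

Put $j=\lfloor(n-3)/4\rfloor$, so that $n-j=\lceil3(n+1)/4\rceil$. If $j\le\max(q-e,\ p+\rho)$, the first bound follows from Proposition \ref{easy}. Otherwise it follows from Proposition \ref{pruned}. The second bound follows from Proposition \ref{easy}, since $q-e\ge q/2\ge(n-m)/2$. We also have $R(M)\le3m$, as each column has rank at most three.

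For the lower bounds, the case $n=1$ is clear. If $2\le n\le2m$, apply Proposition \ref{lower} with $u=\lfloor n/2\rfloor$, for which $u+\lfloor w/2\rfloor=\lfloor3n/4\rfloor$. If $2m\le n\le3m$, apply it with $u=m$. If $n>3m$, use $r(m,n)\ge r(m,3m)=3m$.
\end{proof}

\end{document}
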